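\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\title{\Large HARMONIC FUNCTIONS OF LINEAR GROWTH NEED NOT SPLIT\\ THREE-MANIFOLDS OR PIC1 MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip 8pt
\parindent 0pt
\maketitle

\begin{abstract}
\noindent A complete manifold of non-negative sectional curvature splits off a line as soon as it carries a non-constant harmonic function of linear growth. Under non-negative Ricci curvature this is known to fail from dimension four onwards. We show that it also fails in dimension three, and that in every dimension $n\geq 3$ it fails for manifolds with 2-positive curvature operator, and hence for PIC1 manifolds. The lowest eigenvalue of the curvature operator can even be bounded below by an arbitrarily small negative multiple of the second. The same construction determines the exact range of volume growth exponents for which splitting is forced under non-negative Ricci curvature. It also gives the largest possible number of such functions on manifolds with positive Ricci curvature and Euclidean volume growth.
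\end{abstract}

\section{Introduction}

Non-negative curvature often allows information at infinity to be upgraded to an exact statement about the whole manifold. The model result is the theorem of Cheeger and Gromoll \cite{CG}, that a complete manifold with $\Ric\geq 0$ containing a line is isometric to a product $\R\times N$. Its proof turns the line into a harmonic function of linear growth, and then shows that the gradient of this function is parallel.

It is natural to ask when the harmonic function alone is enough. For a complete connected manifold $(M,g)$, we write $\ell(M,g)$ for the dimension of the space of harmonic functions $u$ with $|u|\leq C(1+d(x_0,\cdot))$ for some $C$, taken modulo constants. Li and Tam \cite{LT} proved that $\ell\leq n$ in dimension $n$ if $\Ric\geq0$. For sectional curvature the question has a positive answer.

\begin{thm}[Kasue \cite{Kasue}]
\label{kasue_thm}
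Suppose $(M,g)$ is complete, with non-negative sectional curvature. If $\ell(M,g)\geq 1$ then $(M,g)$ splits off a line isometrically.
\end{thm}

Ni and Tam \cite{NT} obtained a counterpart for K\"ahler manifolds of non-negative bisectional curvature. For Ricci curvature there is a splitting after blowing down.

\begin{thm}[Cheeger-Colding-Minicozzi \cite{CCM}]
\label{CCM_thm}
Suppose $(M,g)$ is complete, with $\Ric\geq 0$. If $\ell(M,g)\geq j$ then every tangent cone at infinity of $(M,g)$ splits off $\R^j$ isometrically.
\end{thm}

In dimensions $n\geq 4$ the manifold itself need not split. Kasue and Washio \cite{KW} gave counterexamples of the form
\begin{equation}
\label{static}
\phi^2dz^2+h\qquad\text{on }\R\times N,
\end{equation}
in which $\phi$ and $h$ do not depend on $z$, and $z$ is the harmonic function; see also \cite{CGMR}. These metrics descend to $S^1\times N$. They therefore cannot have positive Ricci curvature in dimension three, where Schoen and Yau \cite{SY} showed that $\R^3$ is the only open manifold with a complete metric of positive Ricci curvature. Colding and Naber \cite{CN} developed a flexible way of prescribing tangent cones under lower Ricci bounds, which does work in dimension three and allows cones with Euclidean factors, but their results do not concern harmonic functions.

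To our knowledge it has remained open whether Theorem \ref{kasue_thm} holds for three-manifolds with $\Ric\geq 0$. The same goes for the higher dimensional conditions that reduce to $\Ric\geq0$ when $n=3$, such as 2-non-negative curvature operator and weakly PIC1. Many theorems about sectional curvature do extend to these conditions; see the survey \cite{Topping} and the recent work of Chen and Ma \cite{CM}. We show that Theorem \ref{kasue_thm} does not.

\subsection{Failure of splitting}

We write $\lambda_1\leq\lambda_2\leq\cdots$ for the eigenvalues of the curvature operator, and $g_E$ for the Euclidean metric.

\begin{thm}[Main theorem]
\label{main_thm}
Suppose $n\geq 3$, $\theta\in(0,1]$ and $\varepsilon>0$. Then there exists a smooth complete metric $g$ on $\R^n$, of bounded curvature, such that
\begin{compactenum}[(a)]
\item $\lambda_1+\theta\lambda_2>0$ everywhere;
\item $(1+\varepsilon)^{-1}g_E\leq g\leq(1+\varepsilon)g_E$;
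\item the coordinate function $x_1$ is harmonic with respect to $g$.
\end{compactenum}
In particular $\ell(\R^n,g)\geq1$, but $(\R^n,g)$ does not split off a line.
\end{thm}

Condition (a) forces $\lambda_2>0$, and hence $\lambda_1+\lambda_2>0$. Thus $g$ has 2-positive curvature operator, is PIC1, and has positive Ricci curvature, which rules out splitting. The range of $\theta$ is optimal, because for $\theta=0$ Theorem \ref{kasue_thm} applies.

The manifolds in Theorem \ref{main_thm} have Euclidean volume growth. At the other extreme, it is well known that $\Ric\geq0$ and $\Vol B(x_0,r)=O(r^2)$ do force splitting when $\ell\geq1$. Indeed, by Cheng and Yau \cite{CY} such a manifold is parabolic, and a harmonic function $u$ of linear growth has bounded gradient. The subharmonic function $|\nabla u|^2$ is then constant, and Bochner's formula gives $\nabla^2u=0$. The next result shows that the exponent $2$ is sharp in every dimension.

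\begin{thm}
\label{growth_thm}
Suppose $n\geq3$ and $\alpha\in(2,n]$. Then there exist $C>0$ and a smooth complete metric $g$ on $\R^n$ with $\Ric_g>0$, $\ell(\R^n,g)\geq1$ and
$$C^{-1}r^\alpha\leq\Vol B_g(0,r)\leq Cr^\alpha\qquad\text{for all }r\geq1.$$
\end{thm}

\subsection{Several harmonic functions}

Recall that $\Ric_k>0$ means that $\sum_{i=1}^kK(v,e_i)>0$ for all orthonormal $v,e_1,\dots,e_k$, where $K$ denotes sectional curvature. This condition weakens as $k$ increases, and for $k=n-1$ it is positivity of the Ricci curvature.

\begin{thm}
\label{many_thm}
Suppose $n\geq 3$, $1\leq j\leq n-2$ and $\varepsilon>0$. Then there exists a smooth metric $g$ on $\R^n$ with $\Ric_{j+1}>0$ and $(1+\varepsilon)^{-1}g_E\leq g\leq(1+\varepsilon)g_E$, for which $x_1,\dots,x_j$ are harmonic.
\end{thm}

\begin{rmk}
It follows that the largest value of $\ell$ among complete $n$-manifolds with $\Ric>0$ and Euclidean volume growth is exactly $n-2$. To see the upper bound, suppose $\ell\geq n-1$. By Theorem \ref{CCM_thm}, a tangent cone at infinity splits off $\R^{n-1}$. It is a metric cone, and the singular set of a non-collapsed limit has codimension at least two, so it is $\R^n$ \cite{CC}. Volume convergence \cite{CC} and Bishop-Gromov then make the manifold flat.
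\end{rmk}

Our metrics are not invariant under translation in the harmonic directions. The following result shows that the ansatz \eqref{static} could not have given Theorem \ref{main_thm} in higher dimensions either. In the rotationally symmetric case, the impossibility of $\Ric_2>0$ is \cite[Proposition 1.8]{Xue}, where it is credited to Jihye Lee.

\begin{thm}
\label{static_thm}
Suppose $n\geq4$, $(N^{n-1},h)$ is a connected Riemannian manifold, and $\phi:N\to(0,\infty)$ is smooth. If $\phi^2dz^2+h$ is a complete metric on $\R\times N$ with $\Ric_2\geq0$, then $\phi$ is constant.
\end{thm}

We leave two questions open. We do not know whether $\Ric_{j+1}$ can be replaced by $\Ric_j$ in Theorem \ref{many_thm} when $j\geq2$. Also, our examples are all diffeomorphic to $\R^n$, so they do not decide Topping's conjecture \cite{Topping} that every open PIC1 manifold is diffeomorphic to Euclidean space.

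\subsection{Outline of the proof of Theorem \ref{main_thm}}

We start with a product $\R\times(\R^{n-1},h)$, where $h$ is rotationally symmetric and has positive curvature operator decaying only slightly faster than quadratically. We then rescale the two factors by powers of one function $e^\psi$. The powers are matched so that the coordinate $z$ on $\R$ stays harmonic for every $\psi$. For $n=3$ and $\theta=1$, writing $\rho$ for the distance to the origin in $(\R^2,h)$, the result is
$$g=e^{4\psi}dz^2+e^{2\psi}h,\qquad \psi=\tau(1+z^2+\rho^2)^{-\beta},\qquad 0<\tau\ll\beta\ll1.$$
To leading order, the Ricci curvature in the $z$ direction is $-2\Delta\psi$, which is positive. In the other directions the curvature of $h$ outweighs the Hessian of $\psi$. No positive function of $\rho$ alone could play this role, because $(\R^2,h)$ is parabolic. For general $n$ and $\theta$ we keep the form of $\psi$, but replace its round level sets by ellipsoids.

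The strategy of perturbing such a product by warping functions that depend on both $z$ and $\rho$ was used by Xue \cite{Xue}, with different functions, to construct metrics of 2-positive curvature operator whose Busemann functions are not proper. What we need in addition is that the perturbation vanishes at infinity and preserves the harmonicity of $z$.

Section \ref{alg_sect} puts our curvature conditions into a common form, and Section \ref{cross_sect} constructs $h$. In Section \ref{pert_sect} we reduce positivity of the curvature of $g$ to a finite dimensional inequality. This is checked for the main theorem in Section \ref{main_sect}, and for Theorems \ref{growth_thm} and \ref{many_thm} in Section \ref{further_sect}. Theorem \ref{static_thm} is proved in Section \ref{static_sect}.

\section{The curvature conditions}
\label{alg_sect}

We view an algebraic curvature tensor $\cR$ as a symmetric bilinear form on $\Lambda^2\R^n$, and abbreviate $\cR(\omega)=\cR(\omega,\omega)$. For orthonormal $u,v$, the bivector $u\wedge v$ has unit length and $\cR(u\wedge v)=K(u,v)$. The Kulkarni-Nomizu product of symmetric bilinear forms $A,G$ on $\R^n$ is normalised by
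\begin{equation}
\label{KN}
(A\owedge G)(u\wedge v)=A(u,u)G(v,v)+A(v,v)G(u,u)-2A(u,v)G(u,v).
\end{equation}

Each of our conditions asks that $\langle\cR,T\rangle>0$ for every $T$ in a compact set $\cT$ of positive semidefinite symmetric tensors on $\Lambda^2\R^n$. We call any such $\cT$ a \emph{test set}. For $\Ric_k>0$ the test set is
$$\cT_k=\Big\{\sum_{i=1}^k(v\wedge e_i)\otimes(v\wedge e_i)\ :\ v,e_1,\dots,e_k\in\R^n\text{ orthonormal}\Big\}.$$
For $\lambda_1+\theta\lambda_2>0$, with $\theta\in(0,1]$, it is
$$\cT^\theta=\{\omega_1\otimes\omega_1+\theta\,\omega_2\otimes\omega_2\ :\ \omega_1,\omega_2\in\Lambda^2\R^n\text{ orthonormal}\}.$$
Indeed,
$$\cR(\omega_1)+\theta\cR(\omega_2)=(1-\theta)\cR(\omega_1)+\theta\big(\cR(\omega_1)+\cR(\omega_2)\big)\geq\lambda_1+\theta\lambda_2,$$
with equality for the first two eigenvectors.

The following version of Finsler's lemma is standard. It lets us restrict attention to those tests on which the unperturbed curvature vanishes.

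\begin{lem}
\label{finsler_lem}
Suppose $\cT$ is a test set, $\mathcal K$ is a compact set of symmetric bilinear forms on $\Lambda^2\R^n$, and $\cP$ is a positive semidefinite such form. Suppose that $\langle\cL,T\rangle>0$ whenever $\cL\in\mathcal K$, $T\in\cT$ and $\langle\cP,T\rangle=0$. Then there exist $D,c>0$ such that
$$\langle D\cP+\cL,T\rangle\geq c\qquad\text{for all }\cL\in\mathcal K\text{ and }T\in\cT.$$
\end{lem}

\begin{proof}
If not, there are $\cL_i\in\mathcal K$ and $T_i\in\cT$ with $i\langle\cP,T_i\rangle+\langle\cL_i,T_i\rangle<1/i$. Pass to a subsequence so that $\cL_i\to\cL$ and $T_i\to T$. The first term is non-negative and the second is bounded, so $\langle\cP,T\rangle=0$ and $\langle\cL,T\rangle\leq0$. This contradicts the hypothesis.
\end{proof}

\section{The cross-section}
\label{cross_sect}

The parameter $\gamma$ below determines the volume growth. Only Theorem \ref{growth_thm} uses $\gamma<1$.

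\begin{lem}
\label{cross_lem}
Suppose $m\geq2$, $\gamma\in(0,1]$ and $\beta\in(0,\gamma/2)$. Then there exist $\kappa>0$ and a smooth complete metric $h=d\rho^2+f(\rho)^2g_{S^{m-1}}$ on $\R^m$, of bounded curvature, such that
\begin{compactenum}[(i)]
\item every eigenvalue of $\cR_h$ is at least $\kappa(1+\rho^2)^{-1-\beta}$;
\item $\nabla^2(\rho^2/2)=q\,h+(1-q)\,d\rho\otimes d\rho$, where $\gamma-\beta\leq q\leq1$ and $q=1$ at the origin;
\item $f(\rho)/\rho^\gamma$ has a finite positive limit as $\rho\to\infty$;
\item if $\gamma=1$ then $(1-\beta)^2g_E\leq h\leq g_E$.
\end{compactenum}
\end{lem}

\begin{proof}
Define $f$ by $f(0)=0$ and
$$f'(\rho)=1-\delta+\delta(1+\rho^2)^{-\sigma},\qquad
(\delta,\sigma)=\begin{cases}(\beta,\beta)&\text{if }\gamma=1,\\ (1,\frac{1-\gamma}2)&\text{if }\gamma<1.\end{cases}$$
Then $f$ extends to a smooth odd function with $f'(0)=1$, so $h$ is smooth and complete. Parts (iii) and (iv) follow by integration.

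The formula in (ii) holds with $q=\rho f'/f$. Since $f$ is concave on $[0,\infty)$, we have $\rho f'\leq f\leq\rho$, so $q\leq1$. If $\gamma=1$ then $q\geq f'\geq1-\beta$. If $\gamma<1$ then
$$(\rho f')'=\Big(1-\frac{2\sigma\rho^2}{1+\rho^2}\Big)f'\geq\gamma f',$$
and integrating gives $q\geq\gamma$.

The eigenvalues of $\cR_h$ are $-f''/f$ and, when $m\geq3$, also $(1-(f')^2)/f^2$. Both tend to zero at infinity, so the curvature is bounded. For the first we have
$$-\frac{f''}f\geq\frac{2\beta^2}{(1+\rho^2)^{1+\beta}}\quad\text{if }\gamma=1,\qquad
-\frac{f''}f=\frac{2\sigma q}{1+\rho^2}\geq\frac{2\sigma\gamma}{1+\rho^2}\quad\text{if }\gamma<1.$$
For the second, we apply the inequality $x^\sigma\leq1-\sigma(1-x)$ with $x=(1+\rho^2)^{-1}$ to obtain
$$\frac{1-(f')^2}{f^2}\geq\frac{1-f'}{\rho^2}\geq\frac{\delta\sigma}{1+\rho^2}.$$
This proves (i).
\end{proof}

\section{Perturbations that preserve harmonic coordinates}
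\label{pert_sect}

Throughout this section $n=j+m$, with $j\geq1$ and $m\geq2$. We write points of $\R^j\times\R^m$ as $(z,y)$, and $v=v_z+v_y$ for the corresponding decomposition of a vector. We define the bilinear forms
$$\pi_z(u,v)=\langle u_z,v_z\rangle,\qquad\pi_y(u,v)=\langle u_y,v_y\rangle.$$
The form on $\Lambda^2\R^n$ given by orthogonal projection onto $\Lambda^2\R^m$ is denoted by $\cP$, so that $\cP(u\wedge v)=|u_y\wedge v_y|^2$.

Let $h$ be a metric on $\R^m$. We will compare the metrics
$$g_0=|dz|^2+h\qquad\text{and}\qquad g=e^{2a}|dz|^2+e^{2b}h,$$
where $a,b$ are smooth functions on $\R^j\times\R^m$. At a given point, choose a $g_0$-orthonormal frame adapted to the product. We express $\cR_h$ and all derivatives of functions, taken with respect to $g_0$, in this frame. We express $\cR_g$ in the $g$-orthonormal frame obtained by multiplying the first $j$ vectors by $e^{-a}$ and the others by $e^{-b}$. All of these then become tensors on $\R^n$.

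\begin{lem}
\label{curv_lem}
If $|a|,|b|\leq1$ then
$$\cR_g=e^{-2b}\cR_h-\nabla^2a\owedge\pi_z-\nabla^2b\owedge\pi_y+\cE,$$
where
$$|\cE|\leq C(n)\Big[(|a|+|b|)\big(|\nabla^2a|+|\nabla^2b|\big)+|da|^2+|db|^2\Big].$$
\end{lem}

It is important that the bound on $\cE$ does not involve $\cR_h$, which does not decay in the $z$ directions.

\begin{proof}
Use the coordinates $z$, together with normal coordinates for $h$ centred at the point in question. In any coordinates,
$$R_{pqrs}=\tfrac12\big(\partial_q\partial_rg_{ps}+\partial_p\partial_sg_{qr}-\partial_p\partial_rg_{qs}-\partial_q\partial_sg_{pr}\big)+g^{-1}*\partial g*\partial g.$$
At the centre we have $\partial h=0$. Hence $|\partial g|\leq C(|da|+|db|)$ there, and
$$\partial_p\partial_qg=e^{2b}\partial_p\partial_qh+2e^{2a}\big(\nabla^2_{pq}a+2\partial_pa\,\partial_qa\big)\pi_z+2e^{2b}\big(\nabla^2_{pq}b+2\partial_pb\,\partial_qb\big)\pi_y.$$
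The coordinate components of the curvature tensor of $g$ are therefore those of
$$e^{2b}\cR_h-e^{2a}\,\nabla^2a\owedge\pi_z-e^{2b}\,\nabla^2b\owedge\pi_y+O(|da|^2+|db|^2).$$
Passing to the $g$-orthonormal frame multiplies each component by four factors, each equal to $e^{-a}$ or $e^{-b}$. Their product is always $1+O(|a|+|b|)$, and it is exactly $e^{-4b}$ for every non-zero component of $\cR_h$. The lemma follows.
\end{proof}

Now let $h$ be the metric of Lemma \ref{cross_lem}. Given $\Lambda,\tau>0$, define
\begin{equation}
\label{metric}
W=1+|z|^2+\Lambda\rho^2,\qquad\psi=\tau W^{-\beta},\qquad g=e^{2m\psi}|dz|^2+e^{2(2-j)\psi}h.
\end{equation}

To describe the Hessian of $\psi$, let $\cH_\beta$, for $0\leq\beta<\gamma/2$, be the compact set of bilinear forms
\begin{equation}
\label{A_def}
A=\pi_z+\Lambda\big(q\,\pi_y+(1-q)\,\nu\otimes\nu\big)-2(1+\beta)\,\xi\otimes\xi,
\end{equation}
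where $q\in[\gamma-\beta,1]$, the vector $\nu\in\R^m$ has unit length, and $\xi\in\R^n$ satisfies
\begin{equation}
\label{xi_bd}
|\xi_z|^2+\Lambda^{-1}|\xi_y|^2\leq1.
\end{equation}
For such $A$ we set
\begin{equation}
\label{L_def}
\cL_A=A\owedge\big(m\,\pi_z+(2-j)\,\pi_y\big).
\end{equation}

\begin{lem}[Perturbation lemma]
\label{pert_lem}
Fix $\gamma\in(0,1]$, $\Lambda>0$ and a test set $\cT$. Suppose that
\begin{equation}
\label{criterion}
\langle\cL_A,T\rangle>0\qquad\text{whenever }A\in\cH_0,\ T\in\cT\text{ and }\langle\cP,T\rangle=0.
\end{equation}
Then for every sufficiently small $\beta>0$, and every $\tau>0$ that is sufficiently small depending on $\beta$, the metric $g$ in \eqref{metric} has bounded curvature and satisfies
\begin{compactenum}[(a)]
\item $\langle\cR_g,T\rangle>0$ at every point, for all $T\in\cT$;
\item $e^{-2n\tau}g_0\leq g\leq e^{2n\tau}g_0$, so in particular $g$ is complete;
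\item $z_1,\dots,z_j$ are harmonic, with $|\nabla z_i|_g\leq1$.
\end{compactenum}
\end{lem}

\begin{proof}
Part (b) holds because $0<\psi\leq\tau$. For (c), observe that
$$\sqrt{\det g}=e^{jm\psi+m(2-j)\psi}\sqrt{\det h}=e^{2m\psi}\sqrt{\det h},\qquad\nabla z_i=e^{-2m\psi}\partial_{z_i}.$$
Hence $\Delta_gz_i=(\det g)^{-1/2}\,\partial_{z_i}\sqrt{\det h}=0$, and $|\nabla z_i|_g=e^{-m\psi}\leq1$.

We turn to (a). Every element of $\cH_\beta$ lies within $C(n,\Lambda)\beta$ of $\cH_0$, and the set of $T\in\cT$ with $\langle\cP,T\rangle=0$ is compact. So for small $\beta$, condition \eqref{criterion} continues to hold with $\cH_\beta$ in place of $\cH_0$. Fix such a $\beta$. Lemma \ref{finsler_lem} gives $D,c>0$ with
\begin{equation}
\label{finsler_app}
\langle D\cP+\cL_A,T\rangle\geq c\qquad\text{for all }A\in\cH_\beta\text{ and }T\in\cT.
\end{equation}
From now on $\tau\leq1/n$, and all constants are independent of $\tau$ and of the point considered.

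Define
$$\mu=2\tau\beta\,W^{-1-\beta},\qquad\xi=\frac{dW}{2\sqrt W}=\frac{z\cdot dz+\Lambda\rho\,d\rho}{\sqrt W}.$$
Then $\xi$ satisfies \eqref{xi_bd}, and differentiating $\psi$ twice gives
$$-\nabla^2\psi=\mu\Big(\pi_z+\Lambda\nabla^2(\rho^2/2)-2(1+\beta)\,\xi\otimes\xi\Big).$$
By Lemma \ref{cross_lem}(ii), at each point we thus have $-\nabla^2\psi=\mu A$ for some $A\in\cH_\beta$. In particular $\psi|\nabla^2\psi|\leq C\tau\mu$. We also have $|d\psi|^2=4\tau^2\beta^2W^{-1-2\beta}|\xi|^2\leq C\tau\mu$. Lemma \ref{curv_lem}, applied with $a=m\psi$ and $b=(2-j)\psi$, now yields
\begin{equation}
\label{expansion}
\cR_g=e^{-2b}\cR_h+\mu\,\cL_A+\cE,\qquad|\cE|\leq C\tau\mu.
\end{equation}
This shows that $g$ has bounded curvature.

Since $W\geq\min(1,\Lambda)(1+\rho^2)$, Lemma \ref{cross_lem}(i) provides $c_1>0$ such that
$$e^{-2b}\cR_h\geq\frac{c_1}{\tau}\,\mu\,\cP$$
as bilinear forms. Suppose $\tau\leq c_1/D$. Each $T\in\cT$ is positive semidefinite, so \eqref{finsler_app} and \eqref{expansion} give
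$$\langle\cR_g,T\rangle\geq\mu\big(\langle D\cP+\cL_A,T\rangle-C\tau\big)\geq\mu(c-C\tau).$$
This is positive once $\tau$ is small enough.
\end{proof}

\begin{rmk}
\label{euclid_rmk}
If $\gamma=1$ then $\cH_0$ consists of the forms
\begin{equation}
\label{A0}
A=\pi_z+\Lambda\pi_y-2\,\xi\otimes\xi
\end{equation}
with $\xi$ satisfying \eqref{xi_bd}. Moreover, by Lemma \ref{cross_lem}(iv) and Lemma \ref{pert_lem}(b), for any $\varepsilon>0$ we can take $\beta$ and $\tau$ small enough that $(1+\varepsilon)^{-1}g_E\leq g\leq(1+\varepsilon)g_E$.
\end{rmk}

\section{Proof of the main theorem \ref{main_thm}}
\label{main_sect}

\begin{proof}
We take
$$j=1,\qquad m=n-1,\qquad\gamma=1,\qquad\Lambda=\frac{1+\theta}{m},\qquad\cT=\cT^\theta.$$
By Lemma \ref{pert_lem} and Remark \ref{euclid_rmk}, it is enough to verify \eqref{criterion}.

Suppose $T=\omega_1\otimes\omega_1+\theta\,\omega_2\otimes\omega_2$ satisfies $\langle\cP,T\rangle=0$. Because $\theta>0$, both $\omega_1$ and $\omega_2$ are orthogonal to $\Lambda^2\R^m$. So $\omega_i=v\wedge e_i$, where $v$ is the unit vector in the $z$ direction and $e_1,e_2\in\R^m$ are orthonormal.

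Let $A$ be as in \eqref{A0}, and put $s=\langle\xi,v\rangle^2$ and $t_i=\Lambda^{-1}\langle\xi,e_i\rangle^2$. Then \eqref{xi_bd} implies $s+t_1+t_2\leq1$. From \eqref{KN} and \eqref{L_def} we obtain
$$\cL_A(v\wedge e_i)=A(v,v)+mA(e_i,e_i)=(1-2s)+(1+\theta)(1-2t_i).$$
Since $\theta\leq1$, it follows that
$$\langle\cL_A,T\rangle=(1+\theta)\big(2+\theta-2s-2t_1-2\theta t_2\big)\geq\theta(1+\theta)>0,$$
which is \eqref{criterion}.
\end{proof}

\section{Slower volume growth and several harmonic functions}
\label{further_sect}

Both remaining constructions use a test set $\cT_k$ with $k\geq j+1$. Suppose that $T\in\cT_k$ is given by orthonormal vectors $v,e_1,\dots,e_k$, and that
$$\langle\cP,T\rangle=\sum_{i=1}^k|v_y\wedge(e_i)_y|^2=0.$$
If $v_y\neq0$ then these $k+1\geq j+2$ vectors all lie in $\R^j\oplus\R v_y$, which only has dimension $j+1$. Therefore $v\in\R^j$. Setting $t=\sum_i|(e_i)_y|^2$, we find from \eqref{KN} and \eqref{L_def} that
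\begin{equation}
\label{ric_k}
\langle\cL_A,T\rangle=m\sum_{i=1}^kA(e_i,e_i)+\chi\,A(v,v),\qquad\text{where }\chi=m(k-t)+(2-j)t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{growth_thm}]
We take
$$j=1,\qquad m=k=n-1,\qquad\gamma=\frac{\alpha-2}{n-2},\qquad\Lambda=1,\qquad\cT=\cT_{n-1}.$$
In \eqref{ric_k} the vectors $e_i$ now form a basis of $\R^m$, so $t=\chi=m$. For $A\in\cH_0$, \eqref{A_def} and \eqref{xi_bd} give
$$\langle\cL_A,T\rangle=m\tr A=m\big(2+(m-1)q-2|\xi|^2\big)\geq m(m-1)\gamma>0.$$
Lemma \ref{pert_lem} then provides a complete metric $g$ with $\Ric_g>0$, for which $z$ is harmonic with bounded gradient. This metric is bi-Lipschitz to $g_0$. For $r\geq1$, the volume of $B_g(0,r)$ is therefore comparable to $r\int_0^rf^{n-2}\,d\rho$, and by Lemma \ref{cross_lem}(iii) this is comparable to $r^{2+(n-2)\gamma}=r^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many_thm}]
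We take
$$m=n-j,\qquad k=j+1,\qquad\gamma=1,\qquad\Lambda=n^2,\qquad\cT=\cT_k.$$
By Lemma \ref{pert_lem} and Remark \ref{euclid_rmk}, we need only show that \eqref{ric_k} is positive for $A$ as in \eqref{A0}.

Each $(e_i)_z$ lies in the orthogonal complement of $v$ in $\R^j$. Bessel's inequality therefore gives $k-t=\sum_i|(e_i)_z|^2\leq j-1$, so that $2\leq t\leq k$. Put $s=|\xi_z|^2$. By \eqref{xi_bd} we have $|\xi|^2\leq\Lambda-(\Lambda-1)s$, and hence
$$\sum_{i=1}^kA(e_i,e_i)\geq(k-t)+\Lambda t-2|\xi|^2\geq(k-t)+\Lambda(t-2)+2(\Lambda-1)s.$$
We also have
$$\chi A(v,v)=\chi-2\chi\langle\xi,v\rangle^2\geq\chi-2|\chi|s.$$
Now $|\chi|\leq n^2\leq m(\Lambda-1)$, so the terms containing $s$ make a non-negative total contribution to \eqref{ric_k}. Discarding them leaves
$$\langle\cL_A,T\rangle\geq m\Lambda(t-2)+2m(k-t)+(2-j)t.$$
The right-hand side is affine in $t$, with slope $m(\Lambda-2)+2-j>0$. It is therefore at least its value at $t=2$, which is
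$$2m(j-1)+2(2-j)\geq2j>0,$$
because $m\geq2$.
\end{proof}

\section{Rigidity of translation invariant warped products}
\label{static_sect}

\begin{proof}[Proof of Theorem \ref{static_thm}]
The slice $\{0\}\times N$ is the fixed point set of the isometry $z\mapsto-z$. It is thus complete and totally geodesic, and it inherits the condition $\Ric_2\geq0$. Since $\dim N\geq3$, this implies $\Ric_h\geq0$.

For a unit vector $e\in TN$, the plane spanned by $\partial_z$ and $e$ has curvature $-\nabla^2\phi(e,e)/\phi$. The hypothesis therefore gives
\begin{equation}
\label{two_concave}
\nabla^2\phi(e_1,e_1)+\nabla^2\phi(e_2,e_2)\leq0\qquad\text{for all orthonormal }e_1,e_2\in TN.
\end{equation}
In particular $\phi$ is superharmonic. By the strong maximum principle, it suffices to show that $\phi$ attains its infimum, and for this we may assume that $N$ is non-compact.

Fix $p\in N$, and write $d$ for the distance from $p$. The function $G(r)=\log\log r$ increases to infinity on $[3,\infty)$, and satisfies
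\begin{equation}
\label{barrier}
G''(r)+\frac{G'(r)}r=-\frac1{(r\log r)^2}<0.
\end{equation}
Let $\eta>0$. Because $\phi>0$, the function $\phi+\eta G(d)$ attains its minimum over $\{d\geq3\}$ at some point $x$. We claim that $d(x)=3$.

Suppose instead that $r:=d(x)>3$. We use Calabi's trick. For small $s>0$, let $p_s$ be the point at distance $s$ from $p$ along a minimising geodesic to $x$, and set $d_s=s+d_h(p_s,\cdot)$. This function is smooth near $x$, and $d_s\geq d$ with equality at $x$. Hence $\phi+\eta G(d_s)$ has a local minimum at $x$.

The Hessian of $d_s$ vanishes on $e_1:=\nabla d_s(x)$, and Laplacian comparison gives $\Delta d_s(x)\leq(n-2)/(r-s)$. So there is a unit vector $e_2\perp e_1$ with $\nabla^2d_s(e_2,e_2)\leq1/(r-s)$. Taking the trace of the Hessian of $\phi+\eta G(d_s)$ over $e_1,e_2$, and using \eqref{two_concave}, we obtain
$$0\leq G''(r)+\frac{G'(r)}{r-s}.$$
For small $s$ this contradicts \eqref{barrier}, which proves the claim.

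Consequently $\phi+\eta G(d)\geq\min_{\{d=3\}}\phi+\eta G(3)$ throughout $\{d\geq3\}$. Letting $\eta\downarrow0$ shows that the infimum of $\phi$ over $N$ equals its minimum over the compact set $\{d\leq3\}$.
\end{proof}

\begin{thebibliography}{99}
\parskip 0pt

\bibitem{CC} J.~Cheeger and T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I.} J. Differential Geom. \textbf{46} (1997), 406--480.

\bibitem{CCM} J.~Cheeger, T.~H.~Colding and W.~P.~Minicozzi II, \emph{Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature.} Geom. Funct. Anal. \textbf{5} (1995), 948--954.

\bibitem{CG} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature.} J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem{CM} H.~Chen and L.~Ma, \emph{Non-negative second intermediate Ricci curvature and the smooth topology of open manifolds.} arXiv:2612.49800.

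\bibitem{CY} S.~Y.~Cheng and S.-T.~Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications.} Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem{CN} T.~H.~Colding and A.~Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications.} Geom. Funct. Anal. \textbf{23} (2013), 134--148.

\bibitem{CGMR} G.~Colombo, E.~S.~Gama, L.~Mari and M.~Rigoli, \emph{Nonnegative Ricci curvature and minimal graphs with linear growth.} Anal. PDE \textbf{17} (2024).

\bibitem{Kasue} A.~Kasue, \emph{Harmonic functions with growth conditions on a manifold of asymptotically nonnegative curvature. II.} Adv. Stud. Pure Math. \textbf{18-I} (1990), 283--301.

\bibitem{KW} A.~Kasue and T.~Washio, \emph{Growth of equivariant harmonic maps and harmonic morphisms.} Osaka J. Math. \textbf{27} (1990), 899--928.

\bibitem{LT} P.~Li and L.-F.~Tam, \emph{Linear growth harmonic functions on a complete manifold.} J. Differential Geom. \textbf{29} (1989), 421--425.

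\bibitem{NT} L.~Ni and L.-F.~Tam, \emph{Plurisubharmonic functions and the structure of complete K\"ahler manifolds with nonnegative curvature.} J. Differential Geom. \textbf{64} (2003), 457--524.

\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{Complete three-dimensional manifolds with positive Ricci curvature and scalar curvature.} Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102} (1982), 209--228.

\bibitem{Topping} P.~M.~Topping, \emph{Ricci flow and PIC1.} arXiv:2309.00596.

\bibitem{Xue} R.~Xue, \emph{Examples of open manifolds with 2-positive curvature operator and non-proper Busemann functions.} arXiv:2612.41746.

\end{thebibliography}
\end{document}
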